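\documentclass[12pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theor}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corol}{Corollary}[section]
\theoremstyle{definition}
\newtheorem{defin}{Definition}[section]
\newtheorem{notat}{Notation}[section]
\newtheorem{quest}{Question}[section]

\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\D}{\mathcal D}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\Sacks}{\mathbb S}
\newcommand{\C}{\mathbb C}
\newcommand{\cont}{\mathfrak c}
\newcommand{\angbr}[1]{\langle #1\rangle}

\title{Removing small P-sets and unique invariant means}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A device from the account by Raghavan and Stepr\={a}ns of Shelah's model with no nowhere dense ultrafilters is put to a new use.
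It yields a model in which every non-empty closed P-set in $\omega^*$ has cellularity $\cont$, answering a question of Hart and van Mill.
A second argument shows that, once $\aleph_2$ Cohen reals have been added to any model of set theory, every action of an amenable group on $\omega$ has $2^{\cont}$ invariant means.
The question of Rosenblatt and Talagrand, whether such an action can have a unique invariant mean, is therefore independent of $\mathrm{ZFC}$.
\end{abstract}

\maketitle

\section{Introduction}\label{intro}

Some twenty years passed between Rudin's construction of P-points from the Continuum Hypothesis \cite{Rudin} and Shelah's proof that they need not exist \cite{Wimmers, PIF}, and the task of deciding what else can be removed along with them has continued ever since.
Mekler \cite{Mekler} eliminated the measures with the analogous property, now called P-measures.
Frankiewicz, Shelah and Zbierski \cite{FSZ} then obtained a model in which no closed P-set satisfies the countable chain condition.
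Such extensions do not come for free: Borodulin-Nadzieja, Cancino-Manr\'iquez and Morawski \cite{BCM} have shown that P-measures may be present when P-points are absent.
Other work has produced simpler models with a large continuum \cite{CG, CGV} and has removed much wider classes of ultrafilters \cite{NWD, CZ}.
The theorems of Shelah, Mekler and Frankiewicz--Shelah--Zbierski can all be phrased in terms of the following notions.

\begin{defin}
A non-empty closed set $K\subseteq\omega^*$ is a \emph{P-set} if the intersection of countably many neighbourhoods of $K$ is always a neighbourhood of $K$.
The \emph{cellularity} of $K$ is the supremum of the cardinalities of families of pairwise disjoint, non-empty, relatively open subsets of $K$.
\end{defin}

A P-point is a P-set of cellularity $1$, and the support of a P-measure is a P-set of countable cellularity.
At the other extreme, no subspace of $\omega^*$ has cellularity greater than $\cont$.
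The theorem of \cite{FSZ} says nothing about the uncountable values below $\cont$.
In the comments to their problem of describing the closed P-sets, Hart and van Mill \cite{HvM} ask whether $\mathrm{ZFC}$ can provide a P-set of cellularity less than $\cont$.

A similar history has unfolded in the study of amenable groups.

\begin{defin}
If a group $\Gamma$ acts on a set $X$ then an \emph{invariant mean} is a finitely additive probability measure $m$ on $\mathcal P(X)$ such that $m(gA)=m(A)$ for all $g\in\Gamma$ and $A\subseteq X$.
\end{defin}

All groups here are discrete.
An action of an amenable group always has an invariant mean, and Rosenblatt and Talagrand \cite{RT} asked whether an action on the integers can have exactly one.
Krasa \cite{Krasa} ruled this out for solvable groups.
On the other hand, Yang \cite{Yang} used the Continuum Hypothesis to construct an example that is locally finite, and Foreman \cite{F89, F94} did the same with Martin's Axiom.
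Foreman also proved that there is no \emph{locally finite} example in the Cohen model.
To the author's knowledge it has remained open whether it is consistent that there is no amenable example at all.

Both questions will be settled here, the first with ideas taken from the paper \cite{RS} of Raghavan and Stepr\={a}ns, in which neither is considered.
Their forcing adds a string for each integer $n$, and a condition leaves an initial segment of this string undecided.
The undecided segments need only grow arbitrarily slowly, so there is always room to write something just behind them, for almost all $n$ at once.
In \S\ref{Psets} the strings are replaced by lists, and what gets written is the $n^{\mathrm{th}}$ level of a thin perfect tree.
Interleaving the resulting partial orders with the Sacks forcing of the ground model produces, in Corollary~\ref{main1}, a model in which every P-set has cellularity $\cont$.

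The argument for the second question resembles the one by which the Sacks Property is obtained in Lemma~2.5 of \cite{RS}.
Two constructions take turns, each consuming only its own blocks, and an ultrafilter then shows that one of them has consumed a small set.
In \S\ref{Means} there will be $r+1$ constructions, and an invariant mean will show that one of them has consumed a set of measure less than $1/r$.
The forcing will be Cohen's.
The outcome, Corollary~\ref{main2}, is that it is consistent for every action of an amenable group on $\omega$ to have $2^{\cont}$ invariant means, the largest number possible.

\section{A model with no small P-sets}\label{Psets}

\subsection{Definition of the partial orders}

All filters on $\omega$ will be proper and will contain the cofinite sets.
A filter $\F$ is a \emph{P-filter} if for every countable subfamily of $\F$ some member of $\F$ is almost contained in each set of the subfamily.
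A set is \emph{$\F$-positive} if it meets every member of $\F$.
A non-empty closed $K\subseteq \omega^*$ is a P-set precisely when $\{A\subseteq\omega : K\subseteq A^*\}$ is a P-filter, and $A$ is positive for this filter precisely when $A^*$ meets $K$.
To show that every P-set has cellularity $\cont$ it therefore suffices to find, for each P-filter, an almost disjoint family of $\cont$ positive sets.

\begin{notat}
A \emph{tree} is a non-empty set of finite sequences that is closed under initial segments and has finite levels and no terminal nodes.
The set of nodes of $T$ of length $n$ is denoted by $T(n)$, and $T\angbr{t}$ is the tree of all nodes of $T$ comparable with $t$.
Write $T'\leq_k T$ if $T'\subseteq T$ and $T'(k)=T(k)$; in this case the lower levels of the two trees agree as well.
\end{notat}

\begin{defin}\label{ranking}
An \emph{$n$-list} is a sequence of length $n$ whose entries are binary strings of length $n$.
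Let $\mathbf T$ be the tree of all finite sequences $t$ such that $t(n)$ is an $n$-list for each $n<|t|$.
For a tree $T\subseteq \mathbf T$ and $j\in\omega$ let $Y_j(T)$ consist of those $n\geq j$ with the following property:
\begin{quote}
for every $t\in T(n)$ and every sequence $u$ of $j$ binary strings of length $n$ there is an $n$-list $w$ extending $u$ such that $t^\frown w\in T$.
\end{quote}
If $\F$ is a filter define $\R(\F)$ to be the set of all trees $T\subseteq\mathbf T$ such that $Y_j(T)\in\F$ for every $j$, ordered by inclusion.
\end{defin}

Thus $n\in Y_j(T)$ means that $T$ leaves the first $j$ entries of the list at $n$ free.
Note that $\omega=Y_0(T)\supseteq Y_1(T)\supseteq\cdots$.
A generic filter determines a branch $F$ of $\mathbf T$, in other words an $n$-list $F(n)$ for each $n$.

\begin{defin}
Fix a model $V$ of the Continuum Hypothesis.
Let $\Sacks$ be the set of all perfect trees $S\subseteq 2^{<\omega}$ that belong to $V$, ordered by inclusion.
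\end{defin}

The set $\Sacks$ will \emph{not} be reinterpreted in extensions of $V$; the reason is explained in \S\ref{compare}.
A generic filter on $\Sacks$ determines a real $x\in 2^\omega$ that is a branch of each of its members.

\begin{lemma}\label{closure}
Let $\Q$ be $\R(\F)$ or $\Sacks$.
If $T,T'\in\Q$ and $t\in T$ then $T\angbr{t}\in\Q$ and $T\cup T'\in \Q$.
Moreover, if $T,T_1,\dots,T_m\in\Q$ and $T\subseteq T_1\cup\dots\cup T_m$ then $\{T_1,\dots,T_m\}$ is predense below $T$.
\end{lemma}

\begin{proof}
The first assertion is clear for $\Sacks$.
For $\R(\F)$ it follows from the inclusions $Y_j(T\angbr{t})\supseteq Y_j(T)\setminus |t|$ and $Y_j(T\cup T')\supseteq Y_j(T)\cap Y_j(T')$.
For the second let $T'\subseteq T$ be a condition.
If $T'\not\subseteq T_1$ choose $t\in T'\setminus T_1$.
No extension of $t$ lies in $T_1$, so $T'\angbr{t}\subseteq T_2\cup\dots\cup T_m$.
Repeating this gives a condition below $T'$ that is contained in one of the $T_l$.
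\end{proof}

\subsection{Properties of the partial orders}

The following property will be maintained throughout the iteration.

\begin{defin}
A partial order is \emph{Cohen preserving} if every dense open subset of $\omega^{<\omega}$ in the generic extension contains a dense open set from the model over which the forcing is done.
\end{defin}

Three known theorems will be used.

\begin{theor}[Shelah {\cite[Chapter VI, Conclusion 2.15D]{PIF}}]\label{iteration}
A countable support iteration of proper, Cohen preserving partial orders is proper and Cohen preserving.
\end{theor}

\begin{theor}[Jalali-Naini, Talagrand; see \cite{Talagrand}]\label{meagre}
A filter is non-meagre if and only if, for every partition of $\omega$ into finite intervals, some member of the filter is disjoint from infinitely many of the intervals.
\end{theor}

\begin{theor}[see \cite{Laflamme}]\label{game}
Consider the game in which, at round $i$, Player~1 chooses $A_i\in\F$ and Player~2 answers with a finite $a_i\subseteq A_i$, and in which Player~2 wins if $\bigcup_i a_i\in\F$.
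If $\F$ is a non-meagre P-filter then Player~1 has no winning strategy.
\end{theor}

For brevity, call $W$ a \emph{tame extension} of $V$ if it is a generic extension by a proper, Cohen preserving partial order.
The next lemma is standard.

\begin{lemma}\label{tame}
Let $W$ be a tame extension of $V$.
\begin{enumerate}
\item\label{t1} Every function in $\omega^\omega\cap W$ is bounded by one in $V$.
Every non-decreasing, unbounded $g\in\omega^\omega\cap W$ lies above a non-decreasing, unbounded function in $V$.
\item\label{t2} If $A$ is a countable partial order in $V$, $a\in A$ and $\{E_i\}_{i\in\omega}\in W$ is a family of dense subsets of $A$, then there is a decreasing sequence in $V$ that starts with $a$ and meets every $E_i$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f\in W$ be increasing.
The set of $s\in\omega^{<\omega}$ such that $s(i)>f(i)$ for some $i<|s|$ is dense open, so it contains a dense set $D\in V$.
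In $V$ choose $s_n\in D$ beginning with $n$ zeros.
The largest entry of $s_n$ exceeds $f(n)$, which proves the first part of (\ref{t1}).
Given $g$, find an increasing $f'\in V$ such that $g(f'(j))\geq j$ for all $j$.
The function sending $n$ to the largest $j$ with $f'(j)\leq n$, and to $0$ if there is none, proves the second part.

For (\ref{t2}) define $\pi:\omega^{<\omega}\to A$ in $V$ so that $\pi(\varnothing)=a$ and $\{\pi(s^\frown n)\}_{n\in\omega}$ lists all the extensions of $\pi(s)$.
The set of all $s$ having an initial segment in $\pi^{-1}(E_i)$ is dense open, and hence contains a dense set $D_i\in V$.
By properness all of the $D_i$ belong to one family that is countable in $V$.
Choose a branch of $\omega^{<\omega}$ in $V$ that meets every dense member of this family and apply $\pi$ to its initial segments.
\end{proof}

The two partial orders can be treated together by means of the next definition.

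\begin{defin}
Let $\Q$ be $\R(\F)$ or $\Sacks$ and let $N$ be a countable elementary submodel of a large $\mathsf H(\theta)$ with $\Q\in N$.
Call $\D\subseteq\Q\cap N$ \emph{strongly dense} if for all $T\in\Q\cap N$ and $k\in\omega$ there is $T'\in\D$ with $T'\leq_k T$.
Say that $\Q$ \emph{admits fusion} if the following holds for a closed unbounded set of $N$: whenever $T\in\Q\cap N$ and $\D_i$ is strongly dense for each $i\in\omega$, there is $T^*\in\Q$ with $T^*\subseteq T$ that is contained in some member of each $\D_i$.
\end{defin}

\begin{lemma}\label{fusion}
If $\Q$ admits fusion then $\Q$ is proper and Cohen preserving.
\end{lemma}

\begin{proof}
Let $N$ be as in the definition and let $D\in N$ be dense in $\Q$.
The finite unions of members of $D\cap N$ form a strongly dense set.
Indeed, given $T\in \Q\cap N$ and $k$, choose $T_t\subseteq T\angbr{t}$ in $D\cap N$ for each $t\in T(k)$ and note that $\bigcup_t T_t\leq_k T$.
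By Lemma~\ref{closure} the set $D\cap N$ is predense below any condition contained in such a union.
Applying fusion to all dense $D\in N$ therefore yields an $N$-generic condition below any given member of $\Q\cap N$.

Now let $\dot D\in N$ be a name for a dense open subset of $\omega^{<\omega}$.
For $s\in\omega^{<\omega}$ let $\D_s$ consist of those $T\in\Q\cap N$ for which there is $s'\supseteq s$ with $T\Vdash s'\in\dot D$.
To see that $\D_s$ is strongly dense let $T(k)=\{t_1,\dots,t_m\}$.
Working in $N$, choose $s\subseteq s_1\subseteq\dots\subseteq s_m$ and $T_l\subseteq T\angbr{t_l}$ such that $T_l\Vdash s_l\in\dot D$.
Since $\dot D$ is forced to be open, Lemma~\ref{closure} shows that $\bigcup_l T_l\Vdash s_m\in\dot D$.
If $T^*$ is contained in a member of each $\D_s$ then $\{s' : T^*\Vdash s'\in\dot D\}$ is a dense open set which $T^*$ forces to be contained in $\dot D$.
\end{proof}

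\begin{lemma}\label{Rfusion}
If $\F$ is a non-meagre P-filter then $\R(\F)$ admits fusion.
\end{lemma}

\begin{proof}
Given $N$, $T$ and the $\D_i$, define a strategy for Player~1 in the game of Theorem~\ref{game}.
Let $T_0=T$ and $k_0=0$.
At round $i$ Player~1 plays $Y_i(T_i)$.
After the answer $a_i$, Player~1 selects $k_{i+1}>k_i$ larger than every element of $a_i$ and a tree $T_{i+1}\in\D_i$ with $T_{i+1}\leq_{k_{i+1}}T_i$.

There is a play following this strategy in which $\bigcup_i a_i\in\F$.
Let $T^*=\bigcap_i T_i$.
Then $T^*$ agrees with $T_i$ up to and including level $k_{i+1}$, so $T^*$ is a tree and $a_i\subseteq Y_i(T^*)$.
Consequently $Y_j(T^*)\supseteq\bigcup_{i\geq j}a_i$, and this set belongs to $\F$.
Hence $T^*\in\R(\F)$, and $T^*\subseteq T_{i+1}\in \D_i$ for each $i$.
\end{proof}

\begin{lemma}\label{Sfusion}
In every tame extension $W$ of $V$ the partial order $\Sacks$ admits fusion.
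\end{lemma}

\begin{proof}
Let $N\in W$ contain an enumeration of $\Sacks$ in order type $\omega_1$ that belongs to $V$.
Then $\Sacks\cap N$ is an initial segment of this enumeration, so it belongs to $V$ and is countable there.
The same is true of $A=(\Sacks\cap N)\times\omega$, ordered by letting $(S',k')\leq (S,k)$ if $k'\geq k$ and $S'\leq_k S$.

If $\D_i$ is strongly dense then $\D_i\times\omega$ is dense in $A$.
So also, for each $m$, is the set of $(S,k)$ such that $k>m$ and every node of $S(m)$ has two distinct extensions in $S(k)$.
Given $T\in\Sacks\cap N$, Lemma~\ref{tame} provides a decreasing sequence $\{(S_n,k_n)\}_{n\in\omega}\in V$ that starts with $(T,0)$ and meets all of these dense sets.
Then $T^*=\bigcap_n S_n$ belongs to $V$ and agrees with $S_n$ at level $k_n$.
It is therefore a perfect tree, and it is contained in a member of each $\D_i$.
\end{proof}

\subsection{Application to P-sets}

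The generic lists will now be shown to name the initial segments of certain reals arbitrarily early.

\begin{defin}
Let $\F$ be a filter, $F$ a branch of $\mathbf T$ and $g\in\omega^\omega$.
Define $\mathcal E(\F,F,g)$ to be the set of all $S\in\Sacks$ for which there is $Y\in\F$ such that, for each $n\in Y$, every node of $S(n)$ occurs among the first $g(n)$ entries of $F(n)$.
For $x\in 2^\omega$ and $j\in\omega$ define
\[
B(F,x,j)=\{n>j : F(n)(j)=x\restriction n\}.
\]
\end{defin}

Since an entry of a list is a single string,
\begin{equation}\label{ad}
B(F,x,j)\cap B(F,y,j)\ \text{ is finite whenever } x\neq y .
\end{equation}

\begin{lemma}\label{steer}
Suppose that
\begin{itemize}
\item $W$ is a tame extension of $V$ and $\F$ is a P-filter in $W$
\item $F$ is $\R(\F)$-generic over $W$
\item $g\in V$ is non-decreasing and unbounded.
\end{itemize}
Then $\mathcal E(\F,F,g)$ is dense in $\Sacks$.
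\end{lemma}

\begin{proof}
Let $S\in\Sacks$ and $T\in\R(\F)$.
It suffices to find $S'\subseteq S$ in $\Sacks$ and a condition $T'\subseteq T$ forcing that $S'\in\mathcal E(\F,\dot F,g)$.

Choose $Y\in\F$ almost contained in every $Y_j(T)$, and let $d(n)$ be the largest $j$ such that $n\in Y_j(T)$.
Then $d$ tends to infinity on $Y$.
By Lemma~\ref{tame} there is a non-decreasing, unbounded $h\in V$ such that
\[
2h(n)\leq\min\{d(n),g(n)\}\quad\text{for all } n\in Y .
\]
After removing finitely many points from $Y$ it can be assumed that $h\geq 1$ on $Y$.
Working in $V$, choose a perfect $S'\subseteq S$ that splits so rarely that $|S'(n)|\leq\max\{1,h(n)\}$ for all $n$.

Let $T'$ consist of all $t\in T$ such that, for every $n\in Y$ with $n<|t|$, each node of $S'(n)$ is equal to $t(n)(j)$ for some $j$ with $h(n)\leq j<2h(n)$.
Suppose that $n\in Y$, that $t\in T'(n)$ and that $u$ is a sequence of $h(n)$ binary strings of length $n$.
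Follow $u$ by $h(n)$ further strings which include all the nodes of $S'(n)$.
Because $2h(n)\leq d(n)$, the result extends to a list $w$ with $t^\frown w\in T$, and then $t^\frown w\in T'$.
Nothing is required at levels outside $Y$, so $T'$ is a tree and
\[
Y_j(T')\supseteq\{n\in Y : h(n)\geq j\}\in\F
\]
for every $j$.
Thus $T'\in\R(\F)$.
Since $2h(n)\leq g(n)$ on $Y$, the condition $T'$ forces that $Y$ witnesses $S'\in\mathcal E(\F,\dot F,g)$.
\end{proof}

\begin{theor}\label{positive}
Let $W$, $\F$ and $F$ be as in Lemma~\ref{steer} and let $x$ be $\Sacks$-generic over $W[F]$.
Let $W^*$ be a tame extension of $V$ containing $W[F]$ and $x$.
If $\G\supseteq\F$ is a P-filter in $W^*$ then $B(F,x,j)$ is $\G$-positive for some $j$.
\end{theor}

\begin{proof}
If not, then there is $Z\in\G$ that has finite intersection with every $B(F,x,j)$.
Let $g^*(n)$ be the largest $j\leq n$ such that $Z\cap B(F,x,i)\subseteq n$ for all $i<j$.
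This function is non-decreasing and unbounded, and if $n\in Z$ then $x\restriction n$ is not among the first $g^*(n)$ entries of $F(n)$.

Use Lemma~\ref{tame} to find a non-decreasing, unbounded $g\leq g^*$ in $V$.
The set $\mathcal E(\F,F,g)$ belongs to $W[F]$ and is dense by Lemma~\ref{steer}, so $x$ is a branch of one of its members.
Hence there is $Y\in\F$ such that $x\restriction n$ is among the first $g(n)$ entries of $F(n)$ for all $n\in Y$.
But then $Y$ and $Z$ are disjoint members of $\G$.
\end{proof}

\begin{corol}\label{main1}
It is consistent that $\cont=\aleph_2$ and every closed P-set in $\omega^*$ has $\cont$ pairwise disjoint, non-empty, relatively clopen subsets.
\end{corol}

\begin{proof}
Assume that $V$ also satisfies $2^{\aleph_1}=\aleph_2$.
Call a $\subseteq^*$-decreasing $\omega_1$-sequence of infinite subsets of $\omega$ a \emph{tower}; together with the cofinite sets, a tower generates a P-filter.
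Construct a countable support iteration of length $\omega_2$, with intermediate models $V_\alpha$, as follows.
\begin{enumerate}
\item If $\alpha$ is even then force with $\Sacks$, and let $x_\alpha$ be the generic real.
\item If $\alpha$ is odd then a bookkeeping function supplies a name for a tower in $V_\alpha$.
If the filter $\F_\alpha$ generated by this tower in $V_\alpha$ is non-meagre then force with $\R(\F_\alpha)$, and let $F_\alpha$ be the generic branch.
Otherwise use the trivial partial order.
\end{enumerate}
By induction, Lemmas~\ref{fusion}, \ref{Rfusion} and \ref{Sfusion} and Theorem~\ref{iteration} show that $V_\alpha$ is a tame extension of $V$ for every $\alpha\leq\omega_2$.
Each iterand has size at most the continuum of its model.
By the usual facts about such iterations \cite[Chapter III, \S4]{PIF}, the Continuum Hypothesis holds in $V_\alpha$ for $\alpha<\omega_2$, the iteration has the $\aleph_2$-chain condition and $\cont\leq\aleph_2$ in $V_{\omega_2}$.
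Moreover, every tower of $V_{\omega_2}$ appears at a bounded stage, and the bookkeeping can be arranged to supply each of them at some odd stage.
Since every perfect tree has a restriction that omits any given real, $x_\alpha\notin V_\alpha$.
The reals $x_\alpha$ are therefore distinct and $\cont=\aleph_2$ in $V_{\omega_2}$.

Let $\G$ be a P-filter in $V_{\omega_2}$.
If $\G$ is meagre then, by Theorem~\ref{meagre}, there is a partition into intervals $\{I_n\}_{n\in\omega}$ such that $\bigcup_{n\in A}I_n$ is positive for every infinite $A$.
Letting $A$ range over an almost disjoint family of size $\cont$ gives the required positive sets.

Suppose then that $\G$ is non-meagre, and let $\{\Pi_\xi\}_{\xi\in\omega_1}$ enumerate the interval partitions in $V$.
Using Theorem~\ref{meagre} and the fact that $\G$ is a P-filter, choose a tower $\{Z_\xi\}_{\xi\in\omega_1}\subseteq\G$ such that $Z_\xi$ is disjoint from infinitely many intervals of $\Pi_\xi$.
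Let $\alpha$ be an odd stage at which this tower is supplied.
By Lemma~\ref{tame}, for each interval partition $\Pi\in V_\alpha$ there is $\xi$ such that every interval of $\Pi_\xi$ contains an interval of $\Pi$.
Hence $\F_\alpha$ is non-meagre and $F_\alpha$ is defined.
Of course, $\F_\alpha\subseteq\G$.

For every even $\beta>\alpha$ the real $x_\beta$ is $\Sacks$-generic over $V_\alpha[F_\alpha]$.
Theorem~\ref{positive}, with $W=V_\alpha$ and $W^*=V_{\omega_2}$, gives $j_\beta$ such that $B(F_\alpha,x_\beta,j_\beta)$ is $\G$-positive.
There is a single $j$ such that $j_\beta=j$ for $\aleph_2$ values of $\beta$, and by (\ref{ad}) the corresponding sets are almost disjoint.
\end{proof}

\begin{corol}\label{complete}
It is consistent that no closed P-set in $\omega^*$ is extremally disconnected.
Equivalently, it is consistent that $\mathcal P(\omega)/\mathcal I$ is not complete for any proper P-ideal $\mathcal I$ containing the finite sets.
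\end{corol}

\begin{proof}
In the model of Corollary~\ref{main1} such a quotient has an antichain of size $\cont$.
If it were complete it would have $2^\cont$ elements.
\end{proof}

\subsection{Comparison with earlier partial orders}\label{compare}

The partial order $\R(\F)$ combines features of the two partial orders in \cite{RS}.
The free initial segments come from Definition~2.1 of that paper, which is itself a simplification of the forcing in \cite{NWD}, and Lemma~\ref{steer} is modelled on the proof of its Theorem~2.3.
The use of trees and the proof of Lemma~\ref{Rfusion} follow its \S3.2.
For P-filters, partial orders of this general kind go back to Shelah's use of powers of Grigorieff forcing to destroy P-points \cite[Chapter VI, \S4]{PIF}.
The entries of the lists come from alphabets of growing size, and this costs the Sacks Property: a condition $T$ allows all $2^n$ values of $F(n)(0)$ whenever $n\in Y_1(T)$.

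Lemma~\ref{Sfusion} is an instance of the interplay between strongly proper and Cohen preserving forcing that Cancino-Manr\'iquez and Zapletal exploit in \cite{CZ}.
It is essential that the trees in $\Sacks$ are older than $F$.
Since $\sum_n n2^{-n}$ converges, almost every real $x$ has the property that $x\restriction n$ occurs in $F(n)$ only finitely often.
Any model containing $F$ therefore has a perfect set of such reals, and a Sacks real below the corresponding condition would be of no use.
Keeping the old trees allows a single $F$, added when there are only $\aleph_1$ reals, to serve for $\aleph_2$ reals added afterwards.

\section{A model with no unique invariant means}\label{Means}

\subsection{Thick sets and invariant means}

The problem will first be reduced to one about partitions.
Recall that an amenable group acting by homeomorphisms on a non-empty compact Hausdorff space preserves a Radon probability measure, and that subgroups and quotients of amenable groups are amenable.
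In particular, only groups of permutations need to be considered.

\begin{defin}
Let $\Gamma$ act on $X$.
A set $A\subseteq X$ is \emph{$\Gamma$-thick} if for every finite $E\subseteq\Gamma$ there is $x\in X$ such that $Ex\subseteq A$.
\end{defin}

Thus $A$ fails to be $\Gamma$-thick exactly when $X=\bigcup_{g\in E}g^{-1}(X\setminus A)$ for some finite $E\subseteq\Gamma$.
The following lemma is well known.

\begin{lemma}\label{thick}
Let $\Gamma$ be an amenable group acting on $X$.
\begin{enumerate}
\item\label{th1} If $A$ is $\Gamma$-thick then there is an invariant mean $m$ with $m(A)=1$.
\item\label{th2} If there are infinitely many pairwise disjoint $\Gamma$-thick sets then there are at least $2^{\cont}$ invariant means.
\end{enumerate}
\end{lemma}

\begin{proof}
The sets $g^{-1}A$ have the finite intersection property, so $K=\bigcap_{g\in\Gamma}\overline{g^{-1}A}$ is a non-empty, closed, invariant subset of $\beta X$.
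If $\mu$ is an invariant probability measure on $K$ then $m(B)=\mu(\overline B\cap K)$ defines a mean as in (\ref{th1}).

For (\ref{th2}) let $\{A_i\}_{i\in\omega}$ be disjoint thick sets and choose invariant means with $m_i(A_i)=1$.
For each ultrafilter $\mathcal U$ on $\omega$ the limit $m_{\mathcal U}=\lim_{\mathcal U}m_i$ is an invariant mean.
Since $m_{\mathcal U}(\bigcup_{i\in I}A_i)=1$ if and only if $I\in\mathcal U$, these means are distinct.
\end{proof}

The next lemma plays the part that the maximality of the ideal plays in Lemma~2.5 of \cite{RS}.

\begin{lemma}\label{count}
Let $H$ be an amenable group acting on $X$ and let $r\geq 1$.
Suppose that $B_0,\dots,B_r$ are subsets of $X$ and that, for each $j$, the set $X$ is covered by $r$ translates of $B_j$.
Then the set of points belonging to at most one of the $B_j$ is not $H$-thick.
\end{lemma}

\begin{proof}
Call this set $A$.
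If it were thick there would be an invariant mean $m$ with $m(A)=1$.
The $r+1$ sets $A\cap B_j$ would then be pairwise disjoint, each of measure at least $1/r$.
\end{proof}

\subsection{An alternating construction}

Let $\lambda\leq\kappa$ be infinite cardinals and let $\C$ be the set of finite partial functions from $\kappa\times\lambda$ to $\omega$, ordered by reverse inclusion.
This is the usual ccc forcing for adding $\kappa$ Cohen reals.
For $\alpha\in\kappa$ let $\dot c_\alpha$ name the generic function from $\lambda$ to $\omega$ at coordinate $\alpha$.

\begin{defin}
Let $\dot g$ be a name for a permutation of $\lambda$ and let $S\subseteq\kappa$.
Say that $S$ \emph{supports} $\dot g$ if, for each $y\in\lambda$, the conditions with domain contained in $S\times\lambda$ that decide both $\dot g(y)$ and $\dot g^{-1}(y)$ form a predense subset of $\C$.
\end{defin}

By the countable chain condition, every such name is supported by a set of size at most $\lambda$.

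\begin{lemma}\label{turns}
Let $r\geq1$ and suppose that for each $j\leq r$
\begin{itemize}
\item $\alpha_j\in\kappa$ and $i_j\in\omega$
\item $E_j$ is a finite set of names for permutations of $\lambda$, all supported by $S_j$
\item $\alpha_j\in S_j$, but $\alpha_l\notin S_j$ for $l\neq j$.
\end{itemize}
Then it is forced that the set
\[
A=\{y\in\lambda : \dot c_{\alpha_j}(y)\neq i_j\text{ for at most one } j\leq r\}
\]
is thick for the group generated by the permutations named in $E_0\cup\dots\cup E_r$.
\end{lemma}

\begin{proof}
Let $k=r+1$ and fix $q_0\in\C$ and $n\in\omega$.
It suffices to find $x\in\lambda$ and an extension of $q_0$ forcing that $w(x)\in A$ for every word $w$ of length at most $n$ in the generators and their inverses.

Say that a condition \emph{mentions} $y$ if some pair $(\alpha,y)$ is in its domain.
Conditions $q_0\geq q_1\geq\cdots$ and finite sets $Z_0\subsetneq Z_1\subsetneq\cdots$ will be constructed so that $Z_t\subseteq\lambda$ contains every point mentioned by $q_t$.
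Begin with any such $Z_0$.
Step $t$ belongs to the index $j\leq r$ that is congruent to $t$ modulo $k$, and it has three parts.
\begin{enumerate}
\item\label{s1} Extend $q_t$ by giving the value $i_j$ to each pair $(\alpha_j,y)$ with $y\in Z_t$ that is not yet in its domain.
\item\label{s2} Extend further, adding only pairs from $S_j\times\lambda$, so as to decide $\dot g(y)$ and $\dot g^{-1}(y)$ for all $\dot g\in E_j$ and $y\in Z_t$.
This is possible because $S_j$ supports these names.
Call the result $q_{t+1}$.
\item Let $Z_{t+1}$ be a finite proper superset of $Z_t$ containing the values just decided and all points mentioned by $q_{t+1}$.
\end{enumerate}
The hypothesis on $S_j$ ensures that a step belonging to $j$ adds nothing at the coordinates $\alpha_l$ with $l\neq j$.

Each index owns one of the steps $t,\dots,t+k-1$.
It follows from (\ref{s2}) that, for every generator $\dot g$,
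\begin{equation}\label{move}
q_{t+k}\Vdash \dot g(Z_t)\cup\dot g^{-1}(Z_t)\subseteq Z_{t+k}.
\end{equation}
It is also true that
\begin{equation}\label{layer}
q_{t+k}\Vdash Z_{t+1}\setminus Z_t\subseteq A .
\end{equation}
To see this let $y\in Z_{t+1}\setminus Z_t$ and let $l$ be any index other than the owner of step $t$.
Let $t'$ be the first step after $t$ that belongs to $l$, so that $t<t'<t+k$.
The condition $q_t$ does not mention $y$, and the steps $t,\dots,t'-1$ add nothing at $\alpha_l$.
Hence $(\alpha_l,y)$ is not in the domain of $q_{t'}$.
Since $y\in Z_{t'}$, part (\ref{s1}) of step $t'$ gives this pair the value $i_l$.
So the owner of step $t$ is the only $j$ for which $\dot c_{\alpha_j}(y)$ can differ from $i_j$, and (\ref{layer}) follows.

Now choose $x\in Z_{nk+1}\setminus Z_{nk}$ and let $q=q_{(2n+1)k}$.
If $w$ is a word of length at most $n$ then (\ref{move}) shows that $q$ forces both $w(x)\in Z_{2nk+1}$ and $w^{-1}(Z_0)\subseteq Z_{nk}$.
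As $x\notin Z_{nk}$, the second of these implies that $w(x)\notin Z_0$.
Therefore $q$ forces that $w(x)\in Z_{t+1}\setminus Z_t$ for some $t\leq 2nk$, and by (\ref{layer}) it forces that $w(x)\in A$.
\end{proof}

\subsection{Adding Cohen reals}

No assumption is made about the ground model in this subsection.

\begin{theor}\label{partition}
If $\kappa\geq\lambda^{++}$ then $\C$ forces that for every amenable group $\Gamma$ of permutations of $\lambda$ there is a partition of $\lambda$ into infinitely many $\Gamma$-thick sets.
\end{theor}

\begin{proof}
It will be shown that the fibres of some $\dot c_\alpha$ form such a partition.
Suppose instead that $p$ forces that $\dot\Gamma$ is an amenable group of permutations of $\lambda$ and that each $\dot c_\alpha$ has a fibre which is not $\dot\Gamma$-thick.
For each $\alpha\in\lambda^{++}$ choose $p_\alpha\leq p$, an integer $i_\alpha$ and a non-empty finite set $E_\alpha$ of names for permutations of $\lambda$ such that $p_\alpha$ forces that these permutations lie in $\dot\Gamma$ and that
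\begin{equation}\label{cover}
\lambda=\bigcup_{\dot g\in E_\alpha}\dot g^{-1}(B_\alpha),\quad\text{where } B_\alpha=\{y\in\lambda : \dot c_\alpha(y)\neq i_\alpha\}.
\end{equation}
Let $S_\alpha$ be a set of size at most $\lambda$ that contains $\alpha$ and supports every name in $E_\alpha$.
By the $\Delta$-system lemma there are $r\geq 1$ and $I\subseteq\lambda^{++}$ of size $\lambda^{++}$ such that $|E_\alpha|=r$ for $\alpha\in I$ and the conditions $\{p_\alpha\}_{\alpha\in I}$ are pairwise compatible.

Choose subsets $I_0,\dots,I_r$ of $I$ in this order, each of size $\lambda^+$, so that $I_j$ is disjoint from $S_\alpha$ whenever $\alpha\in I_l$ and $l<j$.
Then choose $\alpha_r,\dots,\alpha_0$ in the opposite order, with $\alpha_j\in I_j\setminus\bigcup_{l>j}S_{\alpha_l}$.
Both choices are possible by counting, and they guarantee that $\alpha_l\notin S_{\alpha_j}$ whenever $l\neq j$.

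Pass to a generic extension in which the generic filter contains $p_{\alpha_0}\cup\dots\cup p_{\alpha_r}$.
There the permutations named in $E_{\alpha_0}\cup\dots\cup E_{\alpha_r}$ generate a subgroup $H$ of $\Gamma$, and $H$ is amenable.
By (\ref{cover}), for each $j$ the set $\lambda$ is covered by $r$ translates of $B_{\alpha_j}$ under $H$.
Yet, by Lemma~\ref{turns}, the set of points belonging to at most one of the $B_{\alpha_j}$ is $H$-thick.
This contradicts Lemma~\ref{count}.
\end{proof}

\begin{corol}\label{main2}
After adding at least $\aleph_2$ Cohen reals to any model of set theory, every action of an amenable group on $\omega$ has exactly $2^{\cont}$ invariant means.
More generally, after adding at least $\lambda^{++}$ Cohen reals, every action of an amenable group on a set of size $\lambda$ has at least $2^{\cont}$ invariant means.
\end{corol}

\begin{proof}
Combine Theorem~\ref{partition} with Lemma~\ref{thick}, noting that there are only $2^{\cont}$ real valued functions on $\mathcal P(\omega)$.
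\end{proof}

\begin{corol}
The existence of an amenable group acting on $\omega$ with a unique invariant mean is independent of $\mathrm{ZFC}$.
\end{corol}

\begin{proof}
Yang \cite{Yang} proved that the Continuum Hypothesis yields a locally finite, and hence amenable, group of permutations of $\omega$ with a unique invariant mean.
Corollary~\ref{main2} provides a model in which there is no such group.
\end{proof}

\subsection{Final remarks}

The choice of model in \S\ref{Means}, and the plan of playing finitely many Cohen reals against each other, are Foreman's \cite{F89, F94}.
To refute local finiteness it is enough to produce long orbits.
To refute amenability one needs control over entire balls in the orbits, and this is what the rotation of turns in Lemma~\ref{turns} supplies.

That lemma depends on the fact that a Cohen condition decides nothing beyond a finite set.
It does not adapt in any evident way to the partial orders of \cite{RS} or of \S\ref{Psets}, whose conditions decide the generic object on infinite sets.

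\begin{quest}
Is it consistent with $\mathfrak d=\aleph_1$ that no amenable group acts on $\omega$ with a unique invariant mean?
Is this the case in the model of \cite{RS}?
\end{quest}

For any given number of Cohen reals, Corollary~\ref{main2} applies only to sets of bounded size.

\begin{quest}
Is it consistent that no amenable group acts on any infinite set with a unique invariant mean?
\end{quest}

Finally, the iteration in Corollary~\ref{main1} deals with the towers one at a time, and for this reason it can only produce models in which $\cont=\aleph_2$.
P-points alone can be removed while making the continuum as large as desired \cite{CG}.

\begin{quest}
Is it consistent that $\cont>\aleph_2$ and every closed P-set in $\omega^*$ has cellularity $\cont$?
\end{quest}

\begin{thebibliography}{99}

\bibitem{BCM}
P.~Borodulin-Nadzieja, J.~Cancino-Manr\'iquez and A.~Morawski, \emph{P-measures in models without P-points}, arXiv:2401.14042.

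\bibitem{CZ}
J.~Cancino-Manr\'iquez and J.~Zapletal, \emph{On the Isbell problem}, arXiv:2410.08699.

\bibitem{CG}
D.~Chodounsk\'y and O.~Guzm\'an, \emph{There are no P-points in Silver extensions}, Israel J. Math. \textbf{232} (2019), 759--773.

\bibitem{CGV}
D.~Chodounsk\'y, O.~Guzm\'an and J.~Verner, \emph{An easy proof that there may be no P-points}, arXiv:2608.26454.

\bibitem{F89}
M.~Foreman, \emph{Amenable group actions on the integers; an independence result}, Bull. Amer. Math. Soc. (N.S.) \textbf{21} (1989), 237--240.

\bibitem{F94}
M.~Foreman, \emph{Amenable groups and invariant means}, J. Funct. Anal. \textbf{126} (1994), 7--25.

\bibitem{FSZ}
R.~Frankiewicz, S.~Shelah and P.~Zbierski, \emph{On closed P-sets with ccc in the space $\omega^*$}, J. Symbolic Logic \textbf{58} (1993), 1171--1176.

\bibitem{HvM}
K.~P. Hart and J.~van Mill, \emph{Problems on $\beta\mathbb N$}, Topology Appl. \textbf{364} (2025), 109092.

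\bibitem{Krasa}
S.~Krasa, \emph{The action of a solvable group on an infinite set never has a unique invariant mean}, Trans. Amer. Math. Soc. \textbf{305} (1988), 369--376.

\bibitem{Laflamme}
C.~Laflamme, \emph{Filter games and combinatorial properties of strategies}, Set Theory (Boise, 1992--1994), Contemp. Math., vol. 192, Amer. Math. Soc., 1996, pp. 51--67.

\bibitem{Mekler}
A.~H. Mekler, \emph{Finitely additive measures on $\mathbb N$ and the additive property}, Proc. Amer. Math. Soc. \textbf{92} (1984), 439--444.

\bibitem{RS}
D.~Raghavan and J.~Stepr\={a}ns, \emph{Adding ultrafilters to Shelah's model for no nowhere dense ultrafilters}, arXiv preprint, August 2024.

\bibitem{RT}
J.~Rosenblatt and M.~Talagrand, \emph{Different types of invariant means}, J. London Math. Soc. (2) \textbf{24} (1981), 525--532.

\bibitem{Rudin}
W.~Rudin, \emph{Homogeneity problems in the theory of \v{C}ech compactifications}, Duke Math. J. \textbf{23} (1956), 409--419.

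\bibitem{PIF}
S.~Shelah, \emph{Proper and improper forcing}, second ed., Springer, Berlin, 1998.

\bibitem{NWD}
S.~Shelah, \emph{There may be no nowhere dense ultrafilter}, Logic Colloquium '95, Lecture Notes Logic, vol. 11, Springer, 1998, pp. 305--324.

\bibitem{Talagrand}
M.~Talagrand, \emph{Compacts de fonctions mesurables et filtres non mesurables}, Studia Math. \textbf{67} (1980), 13--43.

\bibitem{Wimmers}
E.~L. Wimmers, \emph{The Shelah P-point independence theorem}, Israel J. Math. \textbf{43} (1982), 28--48.

\bibitem{Yang}
Z.~Yang, \emph{Action of amenable groups and uniqueness of invariant means}, J. Funct. Anal. \textbf{97} (1991), 50--63.

\end{thebibliography}

\end{document}
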